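\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bK}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\chr}{char}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\title{Lobes, virtual entries, and the matroid of low-rank matrix completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

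\begin{document}

\begin{abstract}
The birigidity matroid records which entries of a generic low-rank matrix are independent, and which erasure patterns a tensor code can correct. Jackson and Tanigawa conjectured that it is the freest matroid in which the supports of the defining minors are circuits, and proposed a formula for its rank function. We disprove both statements in every rank at least two, and show that no finite list of circuits can repair them. We then prove that the matroid depends on the characteristic of the field, for all parameters outside the known cases of independence. Both results use the lobes and vector-relation configurations that appear in the study of nonplanar on-shell forms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A set of positions in an $m\times n$ matrix is a bipartite graph on the rows and columns. The graph is \emph{independent in rank $r$} if generic values in these positions can be completed to a complex matrix of rank at most $r$ \cite{SC,KTT}. The independent graphs form a matroid. It is the case $k=l=r$ of the \emph{birigidity matroid} $\cB_{k,l}$ of Kalai--Nevo--Novik \cite{KNN}. The same matroid arises in coding theory. Its independent sets are the erasure patterns corrected by a maximally recoverable tensor code with $k$ parity checks on each column and $l$ on each row \cite{GHK,BDGGZ}.

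When $\min(k,l)=1$, independence is decided by counting edges \cite{Wh,GHK}. For $k=l=2$, Bernstein \cite{Be} characterized the independent graphs by the existence of a certain orientation. This certifies independence, but gives no short certificate of dependence. Jackson and Tanigawa \cite{JT} proposed such a certificate for all $k$ and $l$. They conjectured that $\cB_{k,l}$ is the unique maximal matroid in which every copy of $K_{k+1,l+1}$ is a circuit, and that its rank function is computed by sequences of these copies. The corresponding statement for the $C^1_2$-cofactor matroid and $K_5$ is a theorem of Clinch--Jackson--Tanigawa \cite{CJT1,CJT2}.

A second question concerns the ground field. Codes are used in positive characteristic, while rigidity theory is done in characteristic zero. Brakensiek--Dhar--Gao--Gopi--Zhang \cite{BDGGZ} studied whether $\cB_{k,l}$ depends on the characteristic. They showed that it does not in several cases, including $k=l=2$, and left the general case open.

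This paper settles both questions, using an idea from the work of Lisitsyn--Pratt--Sherman-Bennett--Trnka on nonplanar on-shell forms \cite{LPST}. They cut a bipartite graph into \emph{lobes}. A lobe consisting of one $(k+1)$-valent vertex records the linear relation among $k+1$ vectors in $k$-space. If $A$ is the matrix of these relations, then the map recording them has derivative $\id\otimes A$. They use this to compute a Jacobian. We use it to see that lobes force the velocities of a motion to satisfy the same relations as the positions. A point where two spans of rows meet then behaves like a new row, although it is not a vertex of the graph. We call it a \emph{virtual row}. An entry in a virtual row and a virtual column can be determined twice without any new entry of the matrix being determined.

We set up the matroid and state the conjecture in Section~\ref{sec:matroid}. Lobes and virtual entries are the subject of Section~\ref{sec:lobes}.

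In Section~\ref{sec:closed} we show that for all $k,l\ge2$ the matroid $\cB_{k,l}$ has arbitrarily large circuits which are also hyperplanes (Theorem~\ref{thm:main}). In rank two, our smallest example has $32$ entries in a $9\times 9$ matrix. It follows that both parts of the Jackson--Tanigawa conjecture are false for all $k,l\geq 2$, and stay false if finitely many further circuits are added to $K_{k+1,l+1}$. The same holds for their conjecture on Kalai's hyperconnectivity matroid, in every dimension at least two. For $k,l\ge3$ we show that the conjectured unique maximal matroid does not exist at all.

In Section~\ref{sec:char} we build ruler constructions out of lobes. For all $k,l\ge 2$ other than $k=l=2$, and every $N\ge1$, we obtain a graph which is a basis of $\cB_{k,l}$ exactly when the characteristic does not divide $N$ (Theorem~\ref{thm:char}). Together with \cite{GHK,BDGGZ}, this determines the pairs $(k,l)$ for which the characteristic matters. We end with some questions.

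\vspace{12pt}

\noindent\textbf{Relation to prior work.} Lobes and the formula $\id\otimes A$ are taken from \cite[Sections 3 and 6.2]{LPST}. The matrix $A$ appears earlier in work of Sturmfels--Zelevinsky \cite{SZ} and Castravet--Tevelev \cite{CT}, and vector-relation configurations were introduced in \cite{AGPR}. That trees of vector relations compute joins and meets is familiar from the plabic trees of \cite{EZ}, and the arithmetic in Section~\ref{sec:char} is von Staudt's. Holzbaur--Puchinger--Yaakobi--Wachter-Zeh \cite{HPYW} showed that edge counts do not describe $\cB_{2,2}$. Their example is two copies of $K_{3,3}$ glued along an entry which is then deleted, and it is consistent with the Jackson--Tanigawa conjecture. Our circuits arise by making the glued entry virtual. Lemmas~\ref{lem:complete} and~\ref{lem:cone} are known \cite{KNN}; we reprove them in the form we need. We know of no earlier counterexample to the birigidity conjecture and no earlier example of dependence on the characteristic, though our knowledge of the most recent literature on these two questions may be incomplete.

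\noindent\textbf{Summary for a coding theory audience:} There is a pattern of $47$ erasures in a $9\times13$ array, with two parity checks per column and three per row, which no tensor code of characteristic $2$ corrects. In every other characteristic some tensor code corrects it (Example~\ref{eg:fano}). Every prime has a pattern of this kind.

\noindent\textbf{LLM Use.} This paper was written by a language model. No proof relies on a computer calculation, and none was checked by one.

\section{The birigidity matroid}\label{sec:matroid}

In this section we define the matroid, record two standard facts about it, and recall the conjecture of Jackson and Tanigawa. Throughout, $\bK$ is an algebraically closed field of infinite transcendence degree over its prime field. Vectors are \emph{generic} if their coordinates are algebraically independent over the prime field.

\subsection{Motions and stresses}

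Fix a set $R$ of $m\ge k$ \emph{rows} and a set $C$ of $n\ge l$ \emph{columns}. A \emph{graph} is a subset $G\subset R\times C$, and $|G|$ is its number of edges. We write $K_{a,b}$ for a complete graph on $a$ rows and $b$ columns. Let $P=\bK^k$ and $Q=\bK^l$. Choose generic vectors $p_x\in P$ for $x\in R$ and $q_y\in Q$ for $y\in C$.

\begin{definition}
Given \emph{velocities} $u_x\in Q^*$ for $x\in R$ and $w_y\in P^*$ for $y\in C$, the \emph{strain} of a pair $(x,y)$ is
\[D_{xy}=u_x(q_y)+w_y(p_x).\]
The \emph{birigidity matroid} $\cB_{k,l}(m,n)$ is the matroid on $R\times C$ represented by the linear forms $D_{xy}$. A \emph{motion} of $G$ is a choice of velocities whose strain vanishes on every edge of $G$.
\end{definition}

The rank of $G$ is $lm+kn$ minus the dimension of its space of motions. The graph is \emph{closed}, that is, a flat of the matroid, if every non-edge has nonzero strain in some motion. A closed graph stays closed when unused rows and columns are added. Rescaling individual vectors, or changing coordinates in $P$ and $Q$, does not change the matroid.

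Given weights $\omega_{xy}$ on the edges, the \emph{force} at a row $x$ is $\sum_y\omega_{xy}q_y$, and the force at a column $y$ is $\sum_x\omega_{xy}p_x$. The weights form a \emph{stress} if all forces vanish, which is equivalent to $\sum\omega_{xy}D_{xy}=0$. Thus $G$ is a circuit exactly when its stresses form a line spanned by a stress with no zero entry.

\begin{rem}\label{rem:meaning}
The stresses of $R\times C$ are the codewords of the tensor code with parity checks $p$ and $q$. So $G$ is independent exactly when this code corrects the erasure of $G$. By genericity, this happens exactly when some tensor code of the same shape and characteristic does. If $k=l=r$, then $D_{xy}$ is the differential of the entry $p_x\cdot q_y$ of a generic matrix of rank $r$. In characteristic zero, $\cB_{r,r}$ is therefore the algebraic matroid of these entries.
\end{rem}

A bilinear form $T$ on $P\times Q$ gives the \emph{trivial motion} $u_x=T(p_x,\cdot)$, $w_y=-T(\cdot,q_y)$.

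\begin{lemma}\label{lem:complete}
If $a\ge k$ and $b\ge l$, then every motion of $K_{a,b}$ agrees on the vertices of $K_{a,b}$ with a unique trivial motion. In particular, $\cB_{k,l}(m,n)$ has rank $lm+kn-kl$.
\end{lemma}

\begin{proof}
Choose $k$ of the rows. Their vectors are a basis of $P$, so there is a unique $T$ with $u_x=T(p_x,\cdot)$ on them. The edges at these rows give $w_y=-T(\cdot,q_y)$ for each column of $K_{a,b}$. The vectors of these columns span $Q$, so $u_x=T(p_x,\cdot)$ on the remaining rows.
\end{proof}

The \emph{row cone} $\hat G$ of $G$ is obtained by adding a row $x_0$ joined to every column. Column cones are defined in the same way, and satisfy the transpose of the next lemma.

\begin{lemma}\label{lem:cone}
The graph $G$ in $\cB_{k,l}(m,n)$ and its row cone in $\cB_{k+1,l}(m+1,n)$ have the same nullity and the same corank. If $G$ is closed, so is $\hat G$. If $G$ is a circuit meeting every column, then $\hat G$ is a circuit.
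\end{lemma}

\begin{proof}
Choose coordinates on $\bK^{k+1}$ in which $x_0$ has the vector $(0,1)$ and each $x\in R$ has the vector $(p_x,t_x)$, with $p_x$ and $t_x$ generic. A stress of $\hat G$ restricts to a stress $\omega$ of $G$, and satisfies $\omega_{x_0y}=-\sum_{x\in R}t_x\omega_{xy}$. Conversely, this formula extends any stress of $G$ to a stress of $\hat G$, since the force at $x_0$ is a combination of the forces at the other rows. So the nullities agree. Coning raises both the number of edges and the rank of the matroid by $n$, so the coranks agree. Applying this to $G$ with one edge added gives the claim about closed graphs. If $G$ is a circuit, its stress can be chosen independently of the $t_x$. Then $\omega_{x_0y}\ne0$ for every column $y$ meeting $G$.
\end{proof}

\subsection{Maximal matroids}

Let $\cX$ be a family of subsets of a finite set. An \emph{$\cX$-matroid} is a matroid on that set in which every member of $\cX$ is a circuit. Order the $\cX$-matroids by inclusion of their families of independent sets. This poset is finite, so a unique maximal element is the same as a greatest element. Following \cite{JT}, define
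\[\val_\cX(G)=\min\bigl(|G\cup X_1\cup\dots\cup X_j|-j\bigr),\]
where the minimum is over all sequences $X_1,\dots,X_j\in\cX$, with $j\ge0$, in which no $X_i$ lies in the union of the earlier ones. The union of such a sequence has nullity at least $j$ in any $\cX$-matroid. So $\val_\cX$ is an upper bound for the rank function of every $\cX$-matroid.

\begin{conj}[Jackson--Tanigawa \cite{JT}]\label{conj:JT}
Let $\cX$ consist of the copies of $K_{k+1,l+1}$ in $R\times C$. In characteristic zero, $\cB_{k,l}(m,n)$ is the unique maximal $\cX$-matroid, and $\val_\cX$ is its rank function.
\end{conj}

Kalai's \emph{hyperconnectivity matroid} $\cH_d(n)$ \cite{Ka} is the matroid on the edges of $K_n$ represented by the forms $u_x(p_y)-u_y(p_x)$, where the $p_x\in\bK^d$ are generic and $u_x\in(\bK^d)^*$. In characteristic zero, $\cH_2(n)$ is the algebraic matroid of the Pl\"ucker coordinates on the cone over $\Gr_{2,n}$. The analogue of Conjecture~\ref{conj:JT} for $\cH_d$, with the copies of $K_{d+2}$ and $K_{d+1,d+1}$ as $\cX$, is also made in \cite{JT}.

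Closed circuits obstruct all statements of this kind.

\begin{lemma}\label{lem:relax}
Let $Z$ be a closed circuit of a matroid $M$, other than the whole ground set. There is a matroid $M'$ in which $Z$ is independent, and in which every circuit $X\ne Z$ of $M$ with $|X|\le|Z|$ is still a circuit. If $Z$ is a hyperplane, then the bases of $M'$ are $Z$ and the bases of $M$.
\end{lemma}

\begin{proof}
Truncate $M$ to rank $|Z|$. This preserves the circuits with at most $|Z|$ elements and makes $Z$ a circuit-hyperplane. It changes nothing if $Z$ was a hyperplane already. Now use relaxation \cite[Proposition 1.5.14]{Ox}: adding a circuit-hyperplane to the set of bases gives a matroid, in which all other circuits remain circuits.
\end{proof}

\section{Lobes and virtual entries}\label{sec:lobes}

In this section we introduce the subgraphs from which all our examples are built.

Let $S$ be a set of $k+1$ rows. By Cramer's rule their vectors satisfy a relation $\sum_{x\in S}\lambda^S_xp_x=0$. It is unique up to scale, and all its coefficients are nonzero. We regard $\lambda^S$ as a vector in $\bK^R$ supported on $S$.

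\begin{definition}
The \emph{lobe} on $S$ consists of $l$ \emph{new} columns, each joined to the rows of $S$ and to no other row. The lobe on a set of $l+1$ columns is defined symmetrically, and has $k$ new rows.
\end{definition}

Each new column is a $(k+1)$-valent lobe in the sense of \cite{LPST}. We always use $l$ copies together, so we give the name to their union.

\begin{lemma}\label{lem:lobe}
Consider the lobe on a set $S$ of $k+1$ rows.
\begin{enumerate}
\item Velocities $(u_x)_{x\in S}$ extend to a motion of the lobe if and only if $\sum_{x\in S}\lambda^S_xu_x=0$. The extension is unique. It is $w_y=-T(\cdot,q_y)$, where $T$ is the form with $u_x=T(p_x,\cdot)$ on $S$.
\item Let $v\in Q$, and write $v=\sum_y c_yq_y$ in the basis given by the new columns. The weights $\omega_{xy}=\lambda^S_xc_y$ exert no force at the new columns, and exert the force $\lambda^S_xv$ at each $x\in S$.
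\end{enumerate}
\end{lemma}

\begin{proof}
The lobe is a copy of $K_{k+1,l}$, so its motions are trivial by Lemma~\ref{lem:complete}. A linear map $P\to Q^*$ sending $p_x$ to $u_x$ for all $x\in S$ exists exactly when the $u_x$ satisfy the relation $\lambda^S$. This proves (1). Part (2) follows from the definition of force.
\end{proof}

\begin{rem}
Suppose $G$ has lobes on $S_1,\dots,S_s$, and let $A$ be the matrix with rows $\lambda^{S_i}$. Part (1) says that the lobes impose exactly the condition $(\id\otimes A)u=0$. When $k=l$, the vectors $p_x$ give a point $L\in\Gr_{k,m}$, and $u$ gives a tangent vector in $\Hom(L,\bK^m/L)$. The map $\id\otimes A$ is then the derivative of the projection $\Gr_{k,m}\dashrightarrow\prod_i\Gr_{k,S_i}$, as computed in \cite[Section 6.2]{LPST}. In the language of that paper, the pairs $(p_x,u_x)$ form a vector-relation configuration with the same coefficients as the $p_x$.
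\end{rem}

A \emph{virtual row} is a linear combination of rows, taken modulo the relations of the lobes. By Lemma~\ref{lem:lobe}, it has a well-defined vector and velocity in every motion. \emph{Virtual columns} are defined in the same way. Splitting a relation into two halves gives two expressions for one virtual row. The next proposition uses this to compute one virtual entry in two ways.

\begin{proposition}\label{prop:glue}
Take some lobes on sets of rows, and let $\lambda\in\bK^R$ be the sum of their relations, each scaled by any nonzero constant. Take some lobes on sets of columns, and define $\mu\in\bK^C$ in the same way. Partition the supports of $\lambda$ and $\mu$ as $U_1\sqcup U_2$ and $V_1\sqcup V_2$, and suppose that
\[o=\sum_{x\in U_1}\lambda_xp_x\qquad\text{and}\qquad o'=\sum_{y\in V_1}\mu_yq_y\]
are nonzero. Then the union of the lobes, $U_1\times V_1$ and $U_2\times V_2$ has a stress with no zero entry.
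\end{proposition}

\begin{proof}
Put the weights $\lambda_x\mu_y$ on $U_1\times V_1$ and $-\lambda_x\mu_y$ on $U_2\times V_2$. Since $\sum_{y\in V_2}\mu_yq_y=-o'$, the resulting force at every row $x$ is $\lambda_xo'$. Likewise the force at every column $y$ is $\mu_yo$. Now add the weights of Lemma~\ref{lem:lobe}(2) with $v=-o'$ on each lobe on rows, and with $v=-o$ on each lobe on columns. All forces cancel. The vectors of the new vertices are generic over $o$ and $o'$, so none of the coefficients in Lemma~\ref{lem:lobe}(2) vanishes.
\end{proof}

\begin{eg}\label{eg:seven}
Let $k=l=3$. Take one lobe on four rows $U_1\sqcup U_2$ and one lobe on four columns $V_1\sqcup V_2$, where all four parts have size two. The graph $Z$ of Proposition~\ref{prop:glue} has $7$ rows, $7$ columns and $32$ edges. We claim that it is a closed circuit of corank two.

By Lemma~\ref{lem:complete}, a motion of the two lobes is a pair of forms $T,T'$. Put $F=T-T'$. The strain is $F(p_x,q_y)$ if neither $x$ nor $y$ is new, and $-F(p_x,q_y)$ if both are new. Choose a basis $o,e_1,e_2$ of $P$ such that the rows of $U_i$ span $\langle o,e_i\rangle$, and a similar basis $o',e_1',e_2'$ of $Q$. The edges $U_i\times V_i$ say that $F$ vanishes on all pairs of basis vectors except $(e_1,e_2')$ and $(e_2,e_1')$. So the motions have dimension $9+2$, and $Z$ has rank $31$ in a matroid of rank $33$. By Proposition~\ref{prop:glue} it is a circuit.

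No row of $U_1\cup U_2$ has its vector parallel to $o$, and likewise for columns. So a general such $F$ is nonzero on every pair in $U_1\times V_2$ and in $U_2\times V_1$. It is also nonzero on every pair of new vertices, since their vectors are generic. Hence $Z$ is closed.
\end{eg}

\section{Closed circuits and the maximality conjecture}\label{sec:closed}

In this section we disprove Conjecture~\ref{conj:JT}. The main result is the following theorem, whose proof comes after the construction.

\begin{theorem}\label{thm:main}
Let $k,l\ge2$ and let $N\ge9$ be odd. In every characteristic, the matroid $\cB_{k,l}(N+k-2,N+l-2)$ has a circuit-hyperplane which meets every row and column.
\end{theorem}

\subsection{The construction in rank two}

Let $k=l=2$. A single lobe now gives a relation on three rows. One half of any splitting is then an actual row, so Example~\ref{eg:seven} has no direct analogue. We use a chain of lobes instead, and eliminate the rows which they share.

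\begin{definition}
Let $s,t\ge2$. Start with rows $a_0,\dots,a_s,b_1,\dots,b_s$ and columns $a'_0,\dots,a'_t,b'_1,\dots,b'_t$, which we call \emph{old}. The graph $G_{s,t}$ is the union of
\begin{itemize}
\item the lobes on $\{a_{i-1},b_i,a_i\}$ for $1\le i\le s$;
\item the lobes on $\{a'_{j-1},b'_j,a'_j\}$ for $1\le j\le t$;
\item the complete graphs $\{a_0,a_s\}\times\{b'_1,\dots,b'_t\}$ and $\{b_1,\dots,b_s\}\times\{a'_0,a'_t\}$.
\end{itemize}
\end{definition}

The graph has $N=2(s+t)+1$ rows and $N$ columns. It has $8(s+t)=4N-4$ edges, which is the rank of $\cB_{2,2}(N,N)$. Its transpose is $G_{t,s}$.

\begin{eg}
The graph $G_{2,2}$ is the following pattern. The unlabeled rows and columns are the new ones.
\[
\begin{array}{c|ccccc|cccc}
 &a'_0&a'_1&a'_2&b'_1&b'_2& & & & \\ \hline
a_0&\cdot&\cdot&\cdot&*&*&*&*&\cdot&\cdot\\
a_1&\cdot&\cdot&\cdot&\cdot&\cdot&*&*&*&*\\
a_2&\cdot&\cdot&\cdot&*&*&\cdot&\cdot&*&*\\
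b_1&*&\cdot&*&\cdot&\cdot&*&*&\cdot&\cdot\\
b_2&*&\cdot&*&\cdot&\cdot&\cdot&\cdot&*&*\\ \hline
 &*&*&\cdot&*&\cdot&\cdot&\cdot&\cdot&\cdot\\
 &*&*&\cdot&*&\cdot&\cdot&\cdot&\cdot&\cdot\\
 &\cdot&*&*&\cdot&*&\cdot&\cdot&\cdot&\cdot\\
 &\cdot&*&*&\cdot&*&\cdot&\cdot&\cdot&\cdot
\end{array}
\]
Suppose that the starred entries of a generic rank two matrix are known. The last four columns express a combination of rows $a_0,a_2$ as a combination of rows $b_1,b_2$. The last four rows do the same for the columns. Where the resulting virtual row and column meet, the entry can be computed from either of the two $2\times2$ blocks in the upper left.
\end{eg}

By rescaling $p_{a_i}$ and $p_{b_i}$ for $i=1,\dots,s$ in turn, and doing the same for the columns, we can arrange that
\begin{equation}\label{eq:normal}
p_{b_i}=p_{a_i}-p_{a_{i-1}},\qquad q_{b'_j}=q_{a'_j}-q_{a'_{j-1}}.
\end{equation}
So the rescalings of configurations satisfying \eqref{eq:normal} are dense among all configurations. We may therefore assume \eqref{eq:normal}, with all vectors other than the $p_{b_i}$ and $q_{b'_j}$ generic.

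Let $\phi\in P^*$ be the form equal to $1$ on $p_{a_0}$ and $p_{a_s}$. Let $\psi\in Q^*$ be the form equal to $1$ on $q_{a'_0}$ and $q_{a'_t}$. Put $\alpha_i=\phi(p_{a_i})$ and $\beta_j=\psi(q_{a'_j})$. Then $\alpha_0=\alpha_s=\beta_0=\beta_t=1$, and the other $\alpha_i$ and $\beta_j$ are algebraically independent. Since $s,t\ge2$, we have $\alpha_i\ne\alpha_{i-1}$ and $\beta_j\ne\beta_{j-1}$ for all $i$ and $j$.

\begin{lemma}\label{lem:motion}
Modulo trivial motions, the motions of $G_{s,t}$ form a line. It is spanned by a motion whose velocities at the old vertices are
\begin{equation}\label{eq:motion}
u_{a_i}=\psi,\qquad u_{b_i}=0,\qquad w_{a'_j}=(1-\beta_j)\phi,\qquad w_{b'_j}=(\beta_{j-1}-\beta_j)\phi.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:complete}, a motion is trivial on each of the two complete graphs in the definition of $G_{s,t}$. After subtracting a unique trivial motion, we have $u_{b_i}=0$ for all $i$ and $w_{a'_0}=w_{a'_t}=0$. There is then a unique form $T$ with
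\[u_{a_0}=T(p_{a_0},\cdot),\qquad u_{a_s}=T(p_{a_s},\cdot),\qquad w_{b'_j}=-T(\cdot,q_{b'_j}).\]
By Lemma~\ref{lem:lobe} and \eqref{eq:normal}, the lobes impose exactly the equations
\[u_{a_i}-u_{a_{i-1}}=u_{b_i},\qquad w_{a'_j}-w_{a'_{j-1}}=w_{b'_j},\]
and they determine the velocities at the new vertices. These equations say that
\[u_{a_i}=T(p_{a_0},\cdot)\quad\text{and}\quad w_{a'_j}=-T(\cdot,q_{a'_j}-q_{a'_0})\]
for all $i$ and $j$. They are consistent with the values of $u_{a_s}$ and $w_{a'_t}$ above if and only if
\[T(p_{a_s}-p_{a_0},\cdot)=0\quad\text{and}\quad T(\cdot,q_{a'_t}-q_{a'_0})=0.\]
This means that $T$ is a multiple of $\phi\otimes\psi$. Taking $T=\phi\otimes\psi$ gives \eqref{eq:motion}.
\end{proof}

\begin{lemma}\label{lem:closed}
The graph $G_{s,t}$ is closed.
\end{lemma}

\begin{proof}
We use the motion \eqref{eq:motion}. The strains between old vertices are
\begin{align*}
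D_{a_ia'_j}&=\beta_j+\alpha_i(1-\beta_j), & D_{a_ib'_j}&=(1-\alpha_i)(\beta_j-\beta_{j-1}),\\
D_{b_ia'_j}&=(\alpha_i-\alpha_{i-1})(1-\beta_j), & D_{b_ib'_j}&=(\alpha_i-\alpha_{i-1})(\beta_{j-1}-\beta_j).
\end{align*}
The first and last never vanish. The second vanishes only for $i\in\{0,s\}$, and the third only for $j\in\{0,t\}$. These pairs are edges.

Next let $y$ be a new column, in the lobe on $\{a_{i-1},b_i,a_i\}$. Let $\phi_i\in P^*$ be the form equal to $1$ on $p_{a_{i-1}}$ and $p_{a_i}$. The form $T$ of Lemma~\ref{lem:lobe} for this lobe is $\phi_i\otimes\psi$, so $w_y=-\psi(q_y)\phi_i$. Hence
\[D_{a_hy}=\psi(q_y)\bigl(1-\phi_i(p_{a_h})\bigr),\qquad D_{b_hy}=-\psi(q_y)\,\phi_i(p_{a_h}-p_{a_{h-1}}).\]
By genericity, the first vanishes only for $h\in\{i-1,i\}$ and the second only for $h=i$. Again these pairs are edges. Applying this to the transpose $G_{t,s}$ shows that no non-edge between a new row and an old column is in the closure.

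Finally, let $x$ be a new row, and keep $y$ as above. The velocities of the old columns are all multiples of $\phi$. So Lemma~\ref{lem:lobe} gives $u_x=\phi(p_x)\psi'$, for some $\psi'\in Q^*$ depending only on the vectors of old vertices. Therefore
\[D_{xy}=(\phi\otimes\psi'-\phi_i\otimes\psi)(p_x,q_y).\]
The kernels of $\phi$ and $\phi_i$ are spanned by $p_{a_s}-p_{a_0}$ and $p_{a_i}-p_{a_{i-1}}$, which are not parallel because $s\ge2$. So $\phi$ and $\phi_i$ are independent, and the bilinear form above is nonzero. Since $p_x$ and $q_y$ are generic, $D_{xy}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $k=l=2$, and choose $s,t\ge2$ with $N=2(s+t)+1$. By Lemma~\ref{lem:motion}, the graph $G_{s,t}$ has corank one. Its number of edges is the rank of the matroid, so it has nullity one.

Under \eqref{eq:normal}, the relations of the lobes on rows add up to $a_s-a_0-\sum_ib_i$, and similarly for the columns. So Proposition~\ref{prop:glue} applies with
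\[U_1=\{a_0,a_s\},\quad U_2=\{b_1,\dots,b_s\},\quad V_1=\{b'_1,\dots,b'_t\},\quad V_2=\{a'_0,a'_t\}.\]
Hence $G_{s,t}$ is a circuit. By Lemma~\ref{lem:closed} it is a hyperplane.

For general $k$ and $l$, take $k-2$ row cones and $l-2$ column cones, and apply Lemma~\ref{lem:cone}.
\end{proof}

\subsection{Consequences for maximality}

\begin{cor}\label{cor:JT}
Let $k,l,d\ge2$. The following hold in every characteristic.
\begin{enumerate}
\item Both assertions of Conjecture~\ref{conj:JT} are false for all $m\ge k+7$ and $n\ge l+7$.
\item Let $\cX$ consist of all copies of finitely many circuits of $\cB_{k,l}$. For infinitely many $(m,n)$, the matroid $\cB_{k,l}(m,n)$ is not even a maximal $\cX$-matroid, and $\val_\cX$ is not its rank function.
\item Let $\cX$ consist of all copies of finitely many circuits of $\cH_d$. For all large $n$, the matroid $\cH_d(n)$ is not the unique maximal $\cX$-matroid, and $\val_\cX$ is not its rank function. For $d=2$ and the graphs $K_4$ and $K_{3,3}$, this holds for all $n\ge18$.
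\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $Z$ is a non-spanning closed circuit with more edges than any member of $\cX$. Lemma~\ref{lem:relax} gives an $\cX$-matroid in which $Z$ is independent. So the original matroid is not the greatest $\cX$-matroid, and $\val_\cX(Z)\ge|Z|>\rk Z$. If $Z$ is a hyperplane, the new matroid is strictly greater than the original one.

For (1), take $Z$ from Theorem~\ref{thm:main} with $N=9$. It has $kl+7k+7l>(k+1)(l+1)$ edges, and it stays closed when rows and columns are added. For (2), take $N$ large.

For (3), let $Z$ be a circuit from Theorem~\ref{thm:main} with $k=l=d$, placed on a subset of the vertices of $K_n$. On the pairs joining its rows to its columns, $\cH_d$ is $\cB_{d,d}$, with $w_y=-u_y$. So $Z$ is a circuit of $\cH_d$, and no other such pair is in its closure. Neither is a pair involving an unused vertex. Let $T$ be a nonzero alternating form on $\bK^d$. The velocities $u_x=T(p_x,\cdot)$ on rows and $u_y=T(\cdot,p_y)$ on columns form a motion of $Z$. If $\chr\bK=2$, use instead any form $T$ which is not symmetric. On a pair of rows the strain is $T(p_x,p_{x'})-T(p_{x'},p_x)\ne0$, and similarly on a pair of columns. So $Z$ is closed in $\cH_d(n)$. For $d=2$ and $N=9$, it has $18$ vertices and $32$ edges.
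\end{proof}

\begin{rem}\label{rem:tensor}
The dual of $\cB_{k,l}(m,n)$ is the generic linear tensor product of the uniform matroids $U_{m-k,m}$ and $U_{n-l,n}$ \cite{BDGGZ}. The complement of a circuit-hyperplane is a circuit-hyperplane of the dual. Relaxing it changes neither the rank of the dual nor its restriction to a row or column. So the generic linear tensor product of two uniform matroids need not be the freest of their tensor products in the sense of Mason \cite{Ma} and Las Vergnas \cite{LV}. This happens already for two copies of $U_{7,9}$.
\end{rem}

When $k,l\ge3$, the conjecture cannot be rescued by replacing $\cB_{k,l}$ with another matroid.

\begin{proposition}\label{prop:nogreatest}
Let $k,l\ge3$, let $m\ge k+4$ and $n\ge l+4$, and let $\cX$ consist of the copies of $K_{k+1,l+1}$ in $R\times C$. There is no unique maximal $\cX$-matroid.
\end{proposition}

\begin{proof}
Let $Z$ be the graph of Example~\ref{eg:seven} after $k-3$ row cones and $l-3$ column cones. By Lemma~\ref{lem:cone}, it is a closed circuit of $\cB_{k,l}(k+4,l+4)$, and this matroid has rank $|Z|+1$. Put
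\[Z_1=Z\cup(U_1\times V_2),\qquad Z_2=Z\cup(U_2\times V_1).\]
Then $Z_1\cap Z_2=Z$. In the notation of Example~\ref{eg:seven}, the added edges together force $F=0$. So, by Lemma~\ref{lem:cone} again, $Z_1\cup Z_2$ has rank $|Z|+1$ in $\cB_{k,l}$.

Each $x\in U_1$ gives a copy of $K_{k+1,l+1}$ in $Z_1$, formed by $x$, the lobe on $V_1\cup V_2$, and the cone vertices. Each $y\in V_2$ gives a copy formed by $y$, the lobe on $U_1\cup U_2$, and the cone vertices. Each of these four copies has an edge of $U_1\times V_1$ or $U_2\times V_2$ which lies in none of the others. Hence $\val_\cX(Z_1)\le|Z_1|-4=|Z|$. The same bound holds for $Z_2$.

Suppose there is a greatest $\cX$-matroid, with rank function $\rho$. Comparing it with $\cB_{k,l}$ gives $\rho(Z_1\cup Z_2)\ge|Z|+1$. Since $|Z|=(k+4)(l+4)-17>(k+1)(l+1)$, Lemma~\ref{lem:relax} gives $\rho(Z)=|Z|$. Submodularity now yields
\[2|Z|+1\le\rho(Z_1\cap Z_2)+\rho(Z_1\cup Z_2)\le\rho(Z_1)+\rho(Z_2)\le2|Z|,\]
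a contradiction.
\end{proof}

\section{Ruler constructions and the characteristic}\label{sec:char}

In this section we iterate the construction of virtual columns. The matroid $\cB_{k,l}$ is independent of the characteristic when $\min(k,l)=1$ \cite{GHK} and when $k=l=2$ \cite{BDGGZ}. We show that these are the only such pairs.

\begin{theorem}\label{thm:char}
Let $k,l\ge2$ with $(k,l)\ne(2,2)$, and let $N\ge1$. There is a graph with $15N+k+l+2$ vertices which is a basis of $\cB_{k,l}$ if $\chr\bK$ does not divide $N$, and is dependent if it does.
\end{theorem}

Here characteristic zero divides no $N\geq1$. Taking $N$ prime shows that no two characteristics give the same family of matroids $\cB_{k,l}(m,n)$.

\subsection{Graphs from ruler constructions}

Let $(k,l)=(2,3)$. We identify $Q^*$ with $Q=\bK^3$ by the dot product, and write $v^\perp$ for the annihilator of $v$. Over any field, $v_1\times v_2$ is nonzero exactly when $v_1$ and $v_2$ are independent. In that case it spans $v_1^\perp\cap v_2^\perp$, and $(v_1\times v_2)^\perp=\langle v_1,v_2\rangle$.

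Fix \emph{base columns} $y_1,\dots,y_b$, with $b\ge3$.

\begin{definition}
\emph{Terms} and their \emph{values} in $Q$ are defined recursively. Each $y_i$ is a term, with value $q_{y_i}$. If $f_1,\dots,f_4$ are terms with values $v_1,\dots,v_4$, then $(f_1f_2\wedge f_3f_4)$ is a \emph{compound} term, with value $(v_1\times v_2)\times(v_3\times v_4)$. We write $v_f$ for the value of $f$.

To \emph{attach} $y_i$ to a row $x$ is to add the edge $(x,y_i)$. To attach $(f_1f_2\wedge f_3f_4)$ to $x$, add two rows $x',x''$ and the lobe on $\{x,x',x''\}$. Then attach $f_1,f_2$ to $x'$ and $f_3,f_4$ to $x''$.
\end{definition}

In the projective plane, the value of a compound term is the point where two lines meet. If it is nonzero, then $v_1,v_2$ are independent and so are $v_3,v_4$. So attaching a term with nonzero value never adds the same edge twice.

\begin{lemma}\label{lem:attach}
Attach a term $f$ with $v_f\ne0$ to a row $x$. Consider the motions of the added edges in which the base columns have velocity zero. Sending such a motion to $u_x$ is an isomorphism onto $v_f^\perp$.
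\end{lemma}

\begin{proof}
For $f=y_i$, the only condition is $u_x\cdot q_{y_i}=0$. Let $f=(f_1f_2\wedge f_3f_4)$. By induction, the terms attached to $x'$ impose exactly the condition $u_{x'}\in v_1^\perp\cap v_2^\perp=\langle v_1\times v_2\rangle$, and $u_{x'}$ determines the velocities of the vertices they add. Likewise $u_{x''}$ ranges over $\langle v_3\times v_4\rangle$. By Lemma~\ref{lem:lobe}, the lobe imposes exactly one equation $u_x=c'u_{x'}+c''u_{x''}$ with $c',c''\ne0$, and determines the velocities of its new columns. Since $v_f\ne0$, the vectors $v_1\times v_2$ and $v_3\times v_4$ are a basis of $v_f^\perp$. So $u_x$ ranges over $v_f^\perp$ and determines $u_{x'}$ and $u_{x''}$.
\end{proof}

Given three distinct terms $f,g,h$, define a graph $G(f,g,h)$ as follows. Take two rows $r_1,r_2$ joined to all the base columns. Then take one more row $x$, and attach $f$, $g$ and $h$ to it.

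\begin{proposition}\label{prop:ruler}
Suppose that $v_f,v_g,v_h$ are nonzero. The number of edges of $G(f,g,h)$ is the rank of $\cB_{2,3}$ on its vertices. It is a basis if and only if $\det(v_f,v_g,v_h)\ne0$.
\end{proposition}

\begin{proof}
The rank of $\cB_{2,3}(m,n)$ is $3m+2n-6$. We claim that attaching a term increases the number of edges by one more than it increases $3m+2n$. This is clear for $y_i$. A compound term adds two rows, three columns, nine edges and four attachments, and $9+4-(3\cdot2+2\cdot3)=1$. Before the three attachments, there are $2b$ edges and the matroid has rank $2b+3$. This proves the first claim.

By Lemma~\ref{lem:complete}, each motion differs by a unique trivial motion from one which vanishes on $r_1$, $r_2$ and the base columns. By Lemma~\ref{lem:attach}, the space of these is isomorphic to $v_f^\perp\cap v_g^\perp\cap v_h^\perp$. So the graph spans exactly when the determinant is nonzero.
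\end{proof}

From now on $b=4$. After changing coordinates and rescaling, we may assume that the base columns have the vectors $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(1,1,1)$.

\begin{eg}\label{eg:fano}
The terms $(y_1y_2\wedge y_3y_4)$, $(y_1y_3\wedge y_2y_4)$ and $(y_1y_4\wedge y_2y_3)$ are the diagonal points of a quadrangle. Up to sign their values are $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$, with determinant $-2$. The resulting graph has $9$ rows, $13$ columns and $47$ edges. It is a basis of $\cB_{2,3}(9,13)$ if and only if $\chr\bK\ne2$.
\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
First let $(k,l)=(2,3)$. The term $e=(y_3y_4\wedge y_1y_2)$ has value $(1,1,0)$. Define
\[f_0=y_3,\qquad g_i=(f_i\,e\wedge y_4y_1),\qquad f_{i+1}=(g_i\,y_2\wedge y_3y_1).\]
We claim that $f_i$ has value $\pm(i,0,1)$. This holds for $i=0$. If it holds for $i$, then up to sign
\begin{align*}
v_{g_i}&=(-1,1,i)\times(0,1,-1)=-(i+1,1,1),\\
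v_{f_{i+1}}&=(-1,0,i+1)\times(0,1,0)=-(i+1,0,1).
\end{align*}
So $v_{f_N}$ is nonzero in every characteristic, and $\det(v_{f_N},v_{y_2},v_{y_3})=\pm N$. By Proposition~\ref{prop:ruler}, the graph $G_N=G(f_N,y_2,y_3)$ is a basis if $\chr\bK\nmid N$, and is dependent otherwise. Attaching $f_N$ involves $3N$ compound terms, so $G_N$ has $6N+3$ rows and $9N+4$ columns.

For general $(k,l)$, we may transpose and assume $l\ge3$. Take $k-2$ row cones and $l-3$ column cones of $G_N$, and apply Lemma~\ref{lem:cone}.
\end{proof}

In positive characteristic, dependent differentials need not come from an algebraic dependence. For our graphs they do.

\begin{cor}\label{cor:algebraic}
Let $r\ge3$ and $N\ge1$. There is a set of entries of a generic matrix of rank $r$ which is algebraically independent over the prime field if and only if $\chr\bK\nmid N$.
\end{cor}

\begin{proof}
Let $r=3$, and let $\hat G$ be the row cone of $G_N$, with cone vertex $x_0$. Write the generic matrix as $M_{xy}=p_x\cdot q_y$. The number of edges of $\hat G$ is the dimension of the variety of matrices of rank at most three. If $\chr\bK\nmid N$, then the entries in $\hat G$ have independent differentials, so they are algebraically independent.

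Suppose $\chr\bK\mid N$. Then $\hat G$ has a nonzero motion which vanishes on $r_1,r_2,x_0$ and the base columns. Some $u_x$ is nonzero, since every column has at least three neighbors. Replace each $p_x$ by $p_x+\tau u_x$, and keep the vectors of the base columns fixed. This preserves the entries of $\hat G$ in the base columns, and changes some other entry of those columns.

Every other column $y$ belongs to a lobe on a set $S$ of four rows containing $x_0$. By Lemma~\ref{lem:lobe}, the vectors $p_x+\tau u_x$ for $x\in S$ still satisfy the relation $\lambda^S$, and so do the entries $M_{xy}$. So for $\tau=0$ and all but finitely many other $\tau$, there is a unique $q_y(\tau)$ which reproduces these four entries. We obtain a curve through $M$ of matrices of rank three with the same entries in $\hat G$. Thus the projection to these entries is not generically finite, and they are algebraically dependent.

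To pass from rank $r$ to rank $r+1$, add a full row and a full column, both indexed by $0$. A generic matrix of rank $r+1$ is birationally equivalent to its row $0$, its column $0$, and its Schur complement $M_{xy}-M_{x0}M_{0y}/M_{00}$, which is generic of rank $r$. So the enlarged set is algebraically independent exactly when the original one is.
\end{proof}

\subsection{Outlook}

With more base columns, Proposition~\ref{prop:ruler} turns every ruler construction whose last three points are always collinear into a dependent graph. A description of $\cB_{2,3}$, or of matrix completion in rank three, must therefore account for Pappus's theorem and its relatives.

Rank two is different, since the matroid does not see the characteristic. We have shown that the proposed certificate of dependence is insufficient there, but we have not supplied a replacement. It would be interesting to know whether every circuit of $\cB_{2,2}$ can be certified by a sequence of copies of $K_{3,3}$ on virtual rows and columns.

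Proposition~\ref{prop:nogreatest} leaves two questions open. We do not know whether a unique maximal $\cX$-matroid exists when $\min(k,l)=2$. Its proof also uses a truncation, so it does not decide whether two uniform matroids always have a freest tensor product. By Remark~\ref{rem:tensor}, such a product would in general not be the generic linear one.

\begin{thebibliography}{BDGGZ}

\bibitem[AGPR]{AGPR} N. Affolter, M. Glick, P. Pylyavskyy and S. Ramassamy, \emph{Vector-relation configurations and plabic graphs}, Selecta Math. 30 (2024).

\bibitem[Be]{Be} D. I. Bernstein, \emph{Completion of tree metrics and rank 2 matrices}, Linear Algebra Appl. 533 (2017), 1--13.

\bibitem[BDGGZ]{BDGGZ} J. Brakensiek, M. Dhar, J. Gao, S. Gopi and Z. Zhang, \emph{Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes}, arXiv:2405.00778.

\bibitem[CT]{CT} A.-M. Castravet and J. Tevelev, \emph{Hypertrees, projections, and moduli of stable rational curves}, J. Reine Angew. Math. 675 (2013), 121--180.

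\bibitem[CJT1]{CJT1} K. Clinch, B. Jackson and S. Tanigawa, \emph{Abstract 3-rigidity and bivariate $C^1_2$-splines I: Whiteley's maximality conjecture}, Discrete Analysis (2022).

\bibitem[CJT2]{CJT2} K. Clinch, B. Jackson and S. Tanigawa, \emph{Abstract 3-rigidity and bivariate $C^1_2$-splines II: Combinatorial characterization}, Discrete Analysis (2022).

\bibitem[EZ+]{EZ} C. Even-Zohar, M. Parisi, M. Sherman-Bennett, R. Tessler and L. Williams, \emph{Plabic tangles and cluster promotion maps}, preprint (2025).

\bibitem[GHK+]{GHK} P. Gopalan, G. Hu, S. Kopparty, S. Saraf, C. Wang and S. Yekhanin, \emph{Maximally recoverable codes for grid-like topologies}, Proc. ACM--SIAM Symposium on Discrete Algorithms (2017).

\bibitem[HPYW]{HPYW} L. Holzbaur, S. Puchinger, E. Yaakobi and A. Wachter-Zeh, \emph{Correctable erasure patterns in product topologies}, Proc. IEEE International Symposium on Information Theory (2021).

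\bibitem[JT]{JT} B. Jackson and S. Tanigawa, \emph{Maximal matroids in weak order posets}, J. Combin. Theory Ser. B 165 (2024), 20--46.

\bibitem[Ka]{Ka} G. Kalai, \emph{Hyperconnectivity of graphs}, Graphs Combin. 1 (1985), 65--79.

\bibitem[KNN]{KNN} G. Kalai, E. Nevo and I. Novik, \emph{Bipartite rigidity}, Trans. Amer. Math. Soc. 368 (2016), 5515--5545.

\bibitem[KTT]{KTT} F. Kir\'aly, L. Theran and R. Tomioka, \emph{The algebraic combinatorial approach for low-rank matrix completion}, J. Mach. Learn. Res. 16 (2015), 1391--1436.

\bibitem[LV]{LV} M. Las Vergnas, \emph{On products of matroids}, Discrete Math. 36 (1981), 49--55.

\bibitem[LPST]{LPST} A. Lisitsyn, E. Pratt, M. Sherman-Bennett and J. Trnka, \emph{A mathematical perspective on nonplanar on-shell forms}, arXiv:2610.10041.

\bibitem[Ma]{Ma} J. H. Mason, \emph{Glueing matroids together: a study of Dilworth truncations and matroid analogues of exterior and symmetric powers}, in Algebraic Methods in Graph Theory, North-Holland, 1981.

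\bibitem[Ox]{Ox} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem[SC]{SC} A. Singer and M. Cucuringu, \emph{Uniqueness of low-rank matrix completion by rigidity theory}, SIAM J. Matrix Anal. Appl. 31 (2010), 1621--1641.

\bibitem[SZ]{SZ} B. Sturmfels and A. Zelevinsky, \emph{Maximal minors and their leading terms}, Adv. Math. 98 (1993), 65--112.

\bibitem[Wh]{Wh} W. Whiteley, \emph{A matroid on hypergraphs, with applications in scene analysis and geometry}, Discrete Comput. Geom. 4 (1989), 75--95.

\end{thebibliography}

\end{document}
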